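\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{{\mathbb R}}

\title{Cauchy's Sign Count and Global Rigidity of Braced Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jord\'an and Tanigawa proved that every 4-connected graph obtained by adding at least one edge to a plane triangulation is generically globally rigid in $\R^3$. We give a short proof of their theorem. We show that the induction can always contract an edge next to an end of an added edge, and that for such a contraction the inductive step follows from Cauchy's count of sign changes on a convex polytope.
\end{abstract}

\section{Introduction}
When do the edge lengths of a graph drawn in space determine the positions of its vertices up to congruence? This paper concerns that question for graphs which contain a spanning triangulation of the sphere.

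All our graphs are finite and simple, and we work in $\R^3$ throughout. A {\em framework} $(G,p)$ consists of a graph $G=(V,E)$ and a map $p:V\to\R^3$, called a {\em realisation} of $G$. We allow adjacent vertices to have the same position. The framework is {\em globally rigid} if each realisation of $G$ with the same edge lengths is the image of $p$ under an isometry of $\R^3$. It is {\em generic} if the $3|V|$ coordinates of $p$ are algebraically independent over $\mathbb Q$. By theorems of Connelly \cite{Cglob} and Gortler, Healy and Thurston \cite{GHT}, if one generic realisation of $G$ is globally rigid then all of them are. We then call the graph $G$ {\em globally rigid}.

A {\em plane triangulation} is a maximal planar graph with $n\geq 3$ vertices, which we regard as embedded in the sphere. It has $3n-6$ edges and $2n-4$ faces, and is 3-connected when $n\geq 4$. A {\em braced plane triangulation} is obtained from it by adding a possibly empty set of new edges, the {\em braces}. Building on the work of Cauchy \cite{Cauchy}, Gluck \cite{G} proved that generic realisations of plane triangulations admit no non-trivial continuous deformation. The corresponding question for global rigidity was answered by Jord\'an and Tanigawa \cite{JT}.

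\begin{theorem}\label{thm:main}
A braced plane triangulation on five or more vertices is globally rigid in $\R^3$ if and only if it is $4$-connected and its set of braces is non-empty.
\end{theorem}

We will deduce this from Theorems \ref{thm:split} and \ref{thm:contract} below. Apart from elementary facts about plane graphs, the results we use without proof are the genericity of global rigidity, Hendrickson's necessary conditions and Steinitz's theorem. The last two are stated in Section \ref{sec:prelim}.

\subsection{Vertex splitting}
The earlier proofs of Theorem \ref{thm:main} contract an edge, apply induction, and then show that the inverse operation, {\em vertex splitting}, preserves global rigidity. The last step is the difficult one. Jord\'an and Tanigawa \cite{JT} handle it by carrying a nondegenerate stress of maximum rank through the induction. Cruickshank, Jackson and Tanigawa \cite{CJT} show that it is enough to find an infinitesimally rigid realisation in which the ends of the contracted edge coincide (see also Connelly \cite{C}). They construct this realisation by a second and longer induction. They extended their method to triangulated manifolds in \cite{CJT2}. Very recently, Cruickshank \cite{Cr} proved Whiteley's conjecture that all non-trivial vertex splits preserve global rigidity, in every dimension. His theorem can replace the second induction of \cite{CJT}. Its proofs combine maximum rank stress matrices with deformation arguments.

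We keep the inductive scheme of \cite{JT} and the coincident realisations of \cite{CJT}. Our new observation is that the difficult step reduces to a count of sign changes if the contracted edge is next to an end of the brace.

A {\em $k$-region} of a plane triangulation $T$ is either of the two open discs bounded by a $k$-cycle of $T$. Note that a region does not contain the vertices of its boundary. When $T$ has at least five vertices, we say that two vertices $x,y$ {\em span} $T$ if
\begin{equation}\label{eq:span}
\text{every 3-region of $T$ which contains neither $x$ nor $y$ is a face.}
\end{equation}
This implies that $x$ and $y$ are non-adjacent, since otherwise the exterior of a face at the edge $xy$ would violate (\ref{eq:span}). It also implies that every other vertex has degree at least four. An edge $e$ of $T$ is {\em contractible} if it lies in exactly two triangles. Contracting such an edge and merging the two pairs of parallel edges gives a plane triangulation $T/e$. If $x$ is an end of $e$, we keep the name $x$ for the new vertex.

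\begin{theorem}\label{thm:split}
Let $T$ be a plane triangulation and let $e$ be a contractible edge of a face incident with $x$. Suppose that $x,y$ span both $T$ and $T/e$. If $T/e+xy$ is globally rigid, then so is $T+xy$.
\end{theorem}

The statement is a special case of the results in \cite{CJT,Cr}; our contribution is its short proof in Section \ref{sec:split}. We use Steinitz's theorem and Cauchy's count as Gluck did. The brace exempts $x$ and $y$ from the count, which uses up all of the slack in Cauchy's inequality. The position of $e$ gains one unit back, and this is enough.

\subsection{Contractible edges}
The second ingredient says that an edge of the required kind can always be found.

\begin{theorem}\label{thm:contract}
Suppose that $x,y$ span a plane triangulation $T$ with at least six vertices. Then some face incident with $x$ has a contractible edge $e$ such that $x,y$ span $T/e$.
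\end{theorem}

Contraction results which do not prescribe the location of $e$ in this way appear in \cite{JT,CJT}. Our proof, in Section \ref{sec:contract}, adapts the familiar argument that an innermost separating 4-cycle yields either a suitable edge or a vertex of degree four, see \cite{BLSC} and \cite[Section 5]{CJT}. It does not need to distinguish whether $T$ is 4-connected.

Theorems \ref{thm:split} and \ref{thm:contract} deal with one brace. A short gluing argument in Section \ref{sec:main} then gives Theorem \ref{thm:main}.

\section{Stresses and infinitesimal rigidity}\label{sec:prelim}
Let $(G,p)$ be a framework on $n$ vertices whose points affinely span $\R^3$. Its {\em rigidity matrix} $R(G,p)$ represents the linear map which sends $m:V\to\R^3$ to the vector
\[
\big((p(u)-p(v))\cdot(m(u)-m(v))\big)_{uv\in E}.
\]
The kernel contains the 6-dimensional space of {\em trivial motions} $m(v)=Ap(v)+t$, with $A$ skew-symmetric and $t\in\R^3$. The framework is {\em infinitesimally rigid} if the kernel contains nothing else, that is, if $R(G,p)$ has rank $3n-6$. A {\em stress} of $(G,p)$ is a linear dependence between the rows of $R(G,p)$. Equivalently, it is a vector $\omega\in\R^E$ such that
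\begin{equation}\label{eq:equil}
\sum_{w:\,zw\in E}\omega_{zw}\,(p(w)-p(z))=0\qquad\text{for all }z\in V.
\end{equation}

We need the following theorems of Hendrickson \cite{H} and Steinitz (see \cite[Chapter 4]{Z}).

\begin{theorem}[Hendrickson]\label{thm:hend}
Let $G$ be a globally rigid graph with at least five vertices and let $p$ be generic. Then $G$ is $4$-connected and $(G-f,p)$ is infinitesimally rigid for every edge $f$.
\end{theorem}

\begin{theorem}[Steinitz]\label{thm:stein}
Every plane triangulation with at least four vertices is isomorphic, together with its faces, to the boundary complex of a convex polytope in $\R^3$.
\end{theorem}

Since the faces of this polytope are triangles, a small perturbation of its vertices does not change its boundary complex. We may therefore take its vertices to be generic.

The next lemma is due to Connelly and Whiteley \cite[Theorem 13]{CW}. We include a proof, by the standard averaging argument, because we will apply it to a framework with an edge of length zero.

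\begin{lemma}\label{lem:stable}
Suppose that $G$ is connected, that $p(V)$ affinely spans $\R^3$, and that $(G,p)$ is both infinitesimally rigid and globally rigid. Then $G$ is globally rigid.
\end{lemma}
\begin{proof}
Suppose not, and choose generic realisations $p_i\to p$. For each $i$ there is a realisation $q_i$ which has the same edge lengths as $p_i$ and is not congruent to it. As $G$ is connected, we can translate the $q_i$ and pass to a subsequence so that they converge. Their limit has the edge lengths of $p$, so is congruent to $p$. Hence we may assume that $q_i\to p$.

Choose vertices $a,b,c$ which are not collinear in $p$. Let $N$ be the linear space of maps $V\to\R^3$ which send $a$ to the origin, $b$ to the first axis and $c$ to the plane of the first two axes. Each realisation near $p$ can be moved into $N$ by an isometry which depends continuously on it, so we may also assume that $p,p_i,q_i\in N$. The only trivial motion of $p$ in $N$ is zero. Hence $R(G,p)$ is injective on $N$, and so is $R(G,\frac12(p_i+q_i))$ for large $i$. But the equality of the edge lengths of $p_i$ and $q_i$ says that
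\[
R\big(G,\tfrac12(p_i+q_i)\big)(p_i-q_i)=0.
\]
Thus $p_i=q_i$ for large $i$, a contradiction.
\end{proof}

\section{Vertex splitting: proof of Theorem \ref{thm:split}}\label{sec:split}
Let $n=|V(T)|$, $e=uv$, $G=T+xy$ and $G'=T/e+xy$. The faces of $T-e$ are $2n-6$ triangles and one quadrilateral $Q=usvtu$. By hypothesis, $x$ is a vertex of $Q$.

Let $p'$ be a generic realisation of $T/e$ as the boundary of a convex polytope $P$. Define a realisation $p$ of $G$ from $p'$ by placing both $u$ and $v$ at the contracted vertex. In any realisation of $G$ with the same edge lengths as $p$, the vertices $u$ and $v$ coincide. Since $(G',p')$ is globally rigid, it follows that $(G,p)$ is globally rigid. By Lemma \ref{lem:stable}, it remains to show that $(G,p)$ is infinitesimally rigid. (This reduction is the argument of \cite[Theorem 1.2]{CJT}.) As $G-e$ has $3n-6$ edges, it suffices to show that $(G-e,p)$ has no non-zero stress. Suppose that $\omega$ is one.

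\begin{claim}\label{clm:support}
The stress $\omega$ is non-zero on every edge of $G-e$ which is not in $Q$.
\end{claim}
\begin{proof}
Adding the values of $\omega$ on $us$ and $vs$, and on $ut$ and $vt$, gives a stress $\omega'$ of $(G',p')$. For each edge $f$, the graph $G'-f$ has $3(n-1)-6$ edges, so $(G'-f,p')$ has no non-zero stress by Theorem \ref{thm:hend}. Hence, if the claim fails, then $\omega'=0$ and $\omega$ is supported on $Q$. Since $p(s)$, $p(t)$ and $p(u)=p(v)$ are not collinear, (\ref{eq:equil}) at $u$ and $v$ now gives $\omega=0$, a contradiction.
\end{proof}

Label an edge $f$ of $T-e$ with $+$ if $\omega_f>0$, and with $-$ otherwise. A {\em sign change} is a corner of a face of $T-e$ whose two edges have different labels.

\begin{claim}\label{clm:four}
There are at least four sign changes at every vertex $z\notin\{x,y\}$.
\end{claim}
\begin{proof}
The number of sign changes at $z$ is even. Suppose it is at most two, so that the edges labelled $+$ are consecutive around $z$. A plane $\Pi$ which cuts $p(z)$ off from the other vertices of $P$ meets $P$ in a convex polygon. The edges of $T-e$ at $z$ pass through vertices of this polygon in their cyclic order. These vertices are distinct, except that the two edges of $Q$ at $z$ share one when $z\in\{s,t\}$. So there is a line in $\Pi$ which weakly separates the $+$ edges from the $-$ edges and meets no edge at $z$ other than, possibly, edges of $Q$. The plane through this line and $p(z)$ gives a linear functional $\varphi$ such that
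\[
\omega_{zw}\,\varphi(p(w)-p(z))\geq 0\qquad\text{for all edges $zw$ of $T-e$.}
\]
By Claim \ref{clm:support}, the inequality is strict when $zw$ is not in $Q$. There is such an edge, since $z$ has degree at least four in $T$. As the brace is not incident with $z$, this contradicts (\ref{eq:equil}).
\end{proof}

We now count the sign changes at vertices other than $x$. Each triangular face has at most two, and $Q$ has at most three because one of its corners is at $x$. Claim \ref{clm:four} gives
\[
4(n-2)\leq 2(2n-6)+3=4n-9,
\]
which is impossible. \qed

\section{Contractible edges: proof of Theorem \ref{thm:contract}}\label{sec:contract}
Let $n=|V(T)|$. A triangle through $x$ has a side which does not contain $y$, and this side is a face by (\ref{eq:span}). Hence $x$ and its neighbours induce a wheel $W$, and all spokes of $W$ are contractible. Let $L=W-x$ be its rim, and note that $y\notin V(W)$.

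An {\em obstacle} for an edge $e$ of $W$ is a region $D$ of $T$ which contains a vertex other than $x$, does not contain $y$, and is of one of the following types:
\begin{itemize}
\item[(i)] $D$ is bounded by a 4-cycle through $e$, and $x\notin D$;
\item[(ii)] $e$ is a spoke $xv$, $D$ is bounded by a triangle through $v$, and $x\in D$.
\end{itemize}

Suppose that the theorem fails for $T$. Then every contractible edge $e$ of $W$ has an obstacle. Indeed, some 3-region of $T/e$ contains a vertex but contains neither $x$ nor $y$. Its boundary comes from either a 4-cycle of $T$ through $e$ or a triangle of $T$. In the first case we obtain an obstacle of type (i). In the second, the corresponding 3-region of $T$ does not contain $y$, so contains $x$ by (\ref{eq:span}). This is only possible if $e$ joins $x$ to the triangle, and we obtain an obstacle of type (ii).

We will use two properties of obstacles.
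\begin{itemize}
\item[(a)] {\em The boundary of an obstacle has a vertex outside $W$.} All vertices outside $W$, including $y$, lie in the face of $W$ bounded by $L$. So, for any cycle in $W$, the side which does not contain $y$ contains no vertex other than $x$.
\item[(b)] {\em If a face in an obstacle $D$ of type {\rm (i)} has an edge on the boundary of $D$, then its third vertex lies in $D$.} Otherwise a diagonal would cut $D$ into two 3-regions. Both would be faces by (\ref{eq:span}), and $D$ would contain no vertex.
\end{itemize}

\begin{claim}\label{clm:deg4}
Some vertex $v$ of $L$ has exactly four neighbours $x,a,w,b$, in this cyclic order, where either $w=y$ or $w$ has at least four neighbours on $L$.
\end{claim}
\begin{proof}
Among all obstacles for spokes, choose one, $D$, containing as few vertices as possible. Let $xa$ be its spoke, $C$ its boundary and $\overline D=D\cup C$. Then $D$ contains a vertex $v$ of $L$, by (b) for type (i) and by (a) for type (ii). Let $C'$ be the boundary of an obstacle $D'$ for $xv$. It has the form $vstv$ or $xvstx$, so each of its vertices outside $W$ is adjacent to $v$. Moreover,
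\begin{equation}\label{eq:escape}
\text{if $C'\subseteq\overline D$, then $y\in V(C')$.}
\end{equation}
For otherwise one side of $C'$ lies in $D$ and the other contains $y$. Then $D'\subseteq D\setminus\{v\}$, contrary to the choice of $D$.

Suppose that $D$ has type (ii). Since $x,v\in D$ and a triangle has no chords, we have $C'\subseteq\overline D$. By (\ref{eq:escape}), $y$ is adjacent to $v$, and hence lies on $C$. The other side of $C$ is now a face by (\ref{eq:span}), so $D$ contains $n-3$ vertices. But one side of the 4-cycle $xayvx$ is an obstacle for $xa$ with at most $n-4$ vertices, a contradiction.

Thus $D$ has type (i) and $C=xawbx$, where $w\notin V(W)$ by (a). Suppose that $v$ is not adjacent to $w$. Then every vertex of $C'$ outside $W$ lies in $D$. In particular $y\notin V(C')$, and by (a) we may assume that $s\in D$. The edges at $v$ and $s$ lie in $\overline D$. The only other possible edge of $C'$ is $xt$, and it also lies in $\overline D$ because $t\in\overline D$ and $t\neq w$. This contradicts (\ref{eq:escape}).

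Hence $vw$ is an edge. The path $xvw$ cuts $D$ into two 4-regions, and by the choice of $D$ neither contains a vertex. So $v$ is the only vertex in $D$, and its neighbours are $x,a,w,b$ by (b). By (a), $C'$ is $vwtv$ or $xvwtx$, and in both cases $t\in V(L)\setminus\{v\}$. If $t\in\{a,b\}$, then $C'\subseteq\overline D$ and (\ref{eq:escape}) gives $w=y$. Otherwise $a,v,b,t$ are four neighbours of $w$ on $L$.
\end{proof}

Take $v,a,w,b$ as in Claim \ref{clm:deg4}. If $ab$ were an edge, then $L$ would be the triangle $avba$ and so $w=y$. The vertices $x,y,a,v,b$ would then induce a plane triangulation, all of whose faces are faces of $T$ by (\ref{eq:span}). This is impossible since $n\geq 6$.

The edge $va$ of $L$ is therefore contractible, and has an obstacle $D''$ of type (i), with boundary $C''$. The faces at $va$ are $vax$ and $vaw$, so (b) gives $w\in D''$. Hence $w\neq y$, and $w$ has four neighbours on $L$. If $x\notin V(C'')$, then $C''$ separates $x$ from $w$, so its vertices are these four common neighbours. If $x\in V(C'')$, then its vertices are $v$, $a$, $x$ and a further neighbour of $x$. Both cases contradict (a). \qed

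\section{Global rigidity: proof of Theorem \ref{thm:main}}\label{sec:main}
We first combine the two previous sections.

\begin{lemma}\label{lem:one}
If $x,y$ span a plane triangulation $T$, then $T+xy$ is globally rigid.
\end{lemma}
\begin{proof}
We use induction on $|V(T)|$. If $|V(T)|=5$ then $T+xy=K_5$. Otherwise, choose $e$ by Theorem \ref{thm:contract}. Then $T/e+xy$ is globally rigid by induction, and Theorem \ref{thm:split} applies.
\end{proof}

A {\em subtriangulation} of $T$ is a subgraph which is itself a plane triangulation. We need two standard facts about the union of two graphs with $k\geq 4$ common vertices. If both are subtriangulations of $T$ then so is their union: they share at most $3k-6$ edges, so the union has enough edges to be maximal planar. If both are globally rigid then so is their union: an isometry of $\R^3$ is determined by the images of four affinely independent points.

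\paragraph{Proof of Theorem \ref{thm:main}.}
Let $G$ be obtained by adding braces to a plane triangulation $T$ on $n\geq5$ vertices. If $G$ is globally rigid then, by Theorem \ref{thm:hend}, it is 4-connected and has more than $3n-6$ edges, so it has a brace.

Conversely, suppose that $G$ is 4-connected and has a brace. For each brace $xy$, let $T_{xy}$ be a minimal subtriangulation of $T$ containing $x$ and $y$. (It plays the role of the path of 4-blocks in \cite[Section 6.2]{CJT}.) It is not complete, so has at least five vertices. It is spanned by $x,y$, since we could otherwise delete the vertices in a 3-region violating (\ref{eq:span}). By Lemma \ref{lem:one}, $V(T_{xy})$ induces a globally rigid subgraph of $G$.

We can therefore choose a maximal subtriangulation $S$ of $T$, on at least five vertices, such that $V(S)$ induces a globally rigid subgraph of $G$. Suppose that $V(S)\neq V(G)$. Then some face $F$ of $S$ contains a vertex of $T$. Since $G$ is 4-connected, there is a brace $xy$ with $x\in F$ and $y\notin\overline F$.

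As $T_{xy}$ is 3-connected, it contains all three vertices of every triangle which separates $x$ from $y$ in $T$. In particular, it contains the three vertices on the boundary of $F$. It also contains a fourth vertex of $S$, because either $y\in V(S)$, or $y$ lies in another face of $S$, whose boundary again separates $x$ from $y$. Hence $S\cup T_{xy}$ is a subtriangulation whose vertices induce a globally rigid subgraph of $G$. It contains $x$, contrary to the maximality of $S$. Thus $V(S)=V(G)$ and $G$ is globally rigid. \qed

\end{document}
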